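\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\hhh}{{\mathcal H}}
\newcommand{\rr}{\mathbb R}
\newcommand{\hh}{\mathbb H}
\newcommand{\bb}{\mathbf b}
\newcommand{\JJ}{\mathbf J}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of renormalization in $\hh^n$]{A short proof of the renormalization of contact vector fields in Heisenberg groups}
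\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Ambrosio, Somma, Verzellesi and Vittone: distributional solutions to the transport equation in $\hh^n$ are renormalized when the velocity is a contact vector field with horizontal Sobolev regularity. Since the commutator annihilates constants, an upper bound on its kernel is enough, and this bound follows from one integration along a horizontal curve. No limit of difference quotients is computed, and all integrability exponents are treated at once. In the last section we show that the same argument works in every Carnot group.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the transport equation
\begin{equation}\label{intro_eq}
\partial_\tau u-\langle\bb,\nabla u\rangle+cu=0\qquad\text{in }(0,\bar\tau)\times\hh^n,
\end{equation}
where $\hh^n$ is the Heisenberg group. In Euclidean spaces, DiPerna and Lions \cite{DL} proved that for Sobolev velocities distributional solutions are \emph{renormalized}, that is, they obey the chain rule, and from this they deduced well-posedness. Ambrosio \cite{A} extended the theory to $BV$ velocities. Recently, Ambrosio, Somma, Verzellesi and Vittone \cite[Theorem 4.6]{ASVV} proved that solutions $u\in L^\infty(0,\bar\tau;L^s(\hh^n))$ to \eqref{intro_eq}, with $s\in[1,\infty]$, are renormalized when $\bb$ is a \emph{contact vector field}
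\begin{equation}\label{intro_contact}
\bb=\sum_{j=1}^n(Y_j\psi\,X_j-X_j\psi\,Y_j)-4\psi\,T,\qquad \psi\in L^1\big(0,\bar\tau;W^{2,s'}_\hhh(\hh^n)\big).
\end{equation}
As shown in \cite[Section 6]{ASVV}, these fields are in general not of bounded variation, and the metric theory of \cite{AT} does not apply to them. Our aim is to give a simpler proof of this theorem.

\medskip
We know of two earlier proofs: the original one, and its extension to Carnot groups by Somma, Verzellesi and Vittone \cite{SVV}. Following \cite{DL}, both mollify the equation and show that the resulting \emph{commutator} tends to zero in $L^1_\loc$. To do so, both split it into pieces and find the limit of each piece. This requires Taylor expansions in Lebesgue norms for horizontal Sobolev functions, of order two in \cite{ASVV} and of order up to the step of the group in \cite{SVV}. In \cite{ASVV} the limits are then seen to cancel by computing moments of the mollifier, and the case $s'=\infty$ needs a separate argument.

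\medskip
We keep the group mollification of \cite{ASVV}, but leave the commutator $\mathscr C_\eps$ in one piece. It is an integral operator in $u$ which vanishes on constants, so that, omitting the time variable,
\begin{equation}\label{intro_comm}
\mathscr C_\eps(p)=\int_{B_\eps}\big[u(p)-u(p\cdot w)\big]\,\mathscr K_\eps(p,w)\,dw,
\end{equation}
where $B_\eps$ is the Carnot-Carath\'eodory ball of radius $\eps$. The increment of $u$ now supplies the smallness, and all we need from $\bb$ is the upper bound
\begin{equation}\label{intro_bound}
|\mathscr K_\eps(p,w)|\le\frac{C}{|B_\eps|}\left(|\nabla^{2,\hhh}\psi(p\cdot w)|+\int_0^1|\nabla^{2,\hhh}\psi(p\cdot\gamma(r))|\,dr\right),
\end{equation}
where $\gamma$ is a short horizontal curve from $0$ to $w$. Up to a harmless divergence term, $\mathscr K_\eps(p,w)$ is the increment $G(w)-G(0)$ of an explicit function $G$, and the contact structure cancels the one large term in the horizontal gradient of $G$. Thus \eqref{intro_bound} is the fundamental theorem of calculus along $\gamma$.

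\medskip
Several ingredients are borrowed. Using the zero mean of the kernel as in \eqref{intro_comm} is a classical device in the Euclidean setting, see Friedrichs \cite{F} and, for commutators written through increments of both factors, Constantin, E and Titi \cite{CET}. The form of the kernel and the cancellation due to \eqref{intro_contact} were found in \cite{ASVV}. Integration along a horizontal curve appears in \cite[Theorem 3.6]{ASVV}, where it serves to bound difference quotients when $s'=\infty$. Our contribution is to combine these ideas so that the asymptotic analysis becomes unnecessary.

\medskip
The paper is organized as follows. Section~\ref{sec:prel} fixes the notation. Section~\ref{sec:incr} contains the two estimates on which the proof rests. In Section~\ref{sec:ren} we state and prove the renormalization theorem (Theorem~\ref{thm_main}) and, for completeness, derive well-posedness from it. Section~\ref{sec:carnot}, which is not needed for these results, connects the argument with \cite{SVV} by extending it to Carnot groups.

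\section{Preliminaries}\label{sec:prel}

\subsection{Main notation}
We fix $\bar\tau\in(0,\infty]$ and conjugate exponents $s,s'\in[1,\infty]$. We work with Borel representatives of all functions. We write $u\in L^\alpha(0,\bar\tau;L^s_\loc)$ if $\tau\mapsto\|u(\tau,\cdot)\|_{L^s(K)}$ belongs to $L^\alpha(0,\bar\tau)$ for every compact set $K$. Vectors and matrices carry the Euclidean norm. The letter $C$ denotes constants depending only on the group and on the mollifier fixed below.

\subsection{Heisenberg groups}
We refer to \cite{BLU} for the basic facts recalled here. Let $N=2n+1$ and $Q=2n+2$, and write points of $\rr^N$ as $p=(p_\hhh,p_N)\in\rr^{2n}\times\rr$. Let $\JJ(x,y)=(-y,x)$ for $x,y\in\rr^n$. The group $\hh^n$ is $\rr^N$ with the product
\[
p\cdot q=\big(p_\hhh+q_\hhh,\ p_N+q_N-2\langle\JJ p_\hhh,q_\hhh\rangle\big).
\]
We have $p^{-1}=-p$, and the dilations $\delta_\lambda(p)=(\lambda p_\hhh,\lambda^2p_N)$ are automorphisms. Left and right translations preserve the Lebesgue measure, and act continuously on $L^1_\loc$. The left-invariant and the right-invariant frames are
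\begin{equation}\label{frames}
Z_j=\partial_j-2(\JJ p_\hhh)_jT,\qquad Z_j^r=Z_j+4(\JJ p_\hhh)_jT\quad(j\le2n),\qquad Z_N=Z_N^r=T=\partial_N.
\end{equation}
All these fields are divergence-free. For $j\le n$ we set $X_j=Z_j$ and $Y_j=Z_{n+j}$, so that $[Y_j,X_j]=4T$. We write
\[
\nabla f=(Z_jf)_{j\le N},\qquad\nabla^\hhh f=(Z_jf)_{j\le2n},\qquad\nabla^{2,\hhh}f=(Z_iZ_jf)_{i,j\le2n}.
\]
A vector field $\bb=\sum_{j=1}^Nb_jZ_j$ is identified with its coefficients $(\bb_\hhh,b_N)$. Then $\langle\bb,\nabla f\rangle$ is the derivative of $f$ along $\bb$, and the Euclidean divergence of $\bb$ is $\divv\bb=\sum_{j=1}^NZ_jb_j$.

A Lipschitz curve $\gamma:[0,1]\to\hh^n$ is \emph{horizontal} if $\dot\gamma=\sum_{j\le2n}\dot\gamma_jZ_j(\gamma)$ a.e. The Carnot-Carath\'eodory distance $d(p,q)$ is the infimum of $\|\dot\gamma_\hhh\|_{L^\infty}$ over horizontal curves from $p$ to $q$. It induces the Euclidean topology, and the ball $B_\eps=\{w:d(0,w)<\eps\}=\delta_\eps(B_1)$ is bounded and has measure $\eps^Q|B_1|$. By definition of $d$, every $w\in B_\eps$ admits a horizontal curve $\gamma$ with
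\begin{equation}\label{curve}
\gamma(0)=0,\qquad\gamma(1)=w,\qquad\gamma([0,1])\subseteq B_\eps,\qquad|\dot\gamma_\hhh|\le\eps\ \text{ a.e.}
\end{equation}

\subsection{Group convolution}
Fix a nonnegative $\rho\in C_c^\infty(B_1)$ with integral $1$, and let $\rho_\eps=\eps^{-Q}\rho\circ\delta_{1/\eps}$. By scaling,
\begin{equation}\label{scaling}
\rho_\eps\le C\eps^{-Q},\qquad|\nabla^\hhh\rho_\eps|\le C\eps^{-Q-1},\qquad|T\rho_\eps|\le C\eps^{-Q-2}.
\end{equation}
For $f\in L^1_\loc(\hh^n)$ we set
\[
f_\eps(p)=\int_{\hh^n}f(p\cdot w)\rho_\eps(w)\,dw=\int_{\hh^n}f(q)\rho_\eps(p^{-1}\cdot q)\,dq.
\]
Functions of $(\tau,p)$ are mollified in $p$ only. The function $f_\eps$ is smooth, and $f_\eps\to f$ in $L^1_\loc$. Replacing $p$ by $p\cdot he_j$ in the last integral and differentiating at $h=0$, we get
\begin{equation}\label{derivative}
Z_jf_\eps(p)=-\int_{\hh^n}f(p\cdot w)\,Z_j^r\rho_\eps(w)\,dw\qquad(j=1,\dots,N).
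\end{equation}

\subsection{Horizontal Sobolev spaces and contact vector fields}
The space $W^{2,s}_\hhh$ consists of the functions $\psi$ such that $\psi$ and its distributional derivatives $\nabla^\hhh\psi$ and $\nabla^{2,\hhh}\psi$ are in $L^s$. Its local version is $W^{2,s}_{\hhh,\loc}$. The $Z_j$ commute with left translations. Hence, if $\psi\in W^{2,1}_{\hhh,\loc}$, the smooth functions
\begin{equation}\label{leftmoll}
\psi^k(p)=\int_{\hh^n}\psi(v\cdot p)\rho_{1/k}(v)\,dv
\end{equation}
converge to $\psi$ in $W^{2,1}_{\hhh,\loc}$. The \emph{contact vector field generated by $\psi$} is the field in \eqref{intro_contact}, that is,
\begin{equation}\label{contact}
\bb_\hhh=-\JJ\nabla^\hhh\psi,\qquad b_N=-4\psi.
\end{equation}
Its divergence is $-4(n+1)T\psi=(n+1)(X_1Y_1-Y_1X_1)\psi$, and therefore
\begin{equation}\label{divbound}
|\divv\bb|\le C|\nabla^{2,\hhh}\psi|.
\end{equation}

\section{Two estimates on increments}\label{sec:incr}

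The first estimate concerns the velocity. Given a vector field $\bb$, set
\begin{equation}\label{defD}
\mathscr D_\eps(p,w)=\sum_{j=1}^N\big[b_j(p\cdot w)Z_j\rho_\eps(w)-b_j(p)Z_j^r\rho_\eps(w)\big].
\end{equation}
This is the analogue of the Euclidean expression $\langle\bb(p+w)-\bb(p),\nabla\rho_\eps(w)\rangle$.

\begin{lemma}\label{lem_kernel}
Let $\bb$ be generated by $\psi\in W^{2,1}_{\hhh,\loc}$. Let $w\in B_\eps$, and let $\gamma$ be as in \eqref{curve}. Then
\begin{equation}\label{kernelbound}
|\mathscr D_\eps(p,w)|\le C\eps^{-Q}\int_0^1|\nabla^{2,\hhh}\psi(p\cdot\gamma(r))|\,dr\qquad\text{for a.e. }p\in\hh^n.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\psi$ is smooth. Indeed, along the approximation \eqref{leftmoll} both sides of \eqref{kernelbound} converge in $L^1_\loc$ as functions of $p$, because right translations preserve the measure.

Fix $p$, set $a=\nabla^\hhh\rho_\eps(w)$ and $\lambda=T\rho_\eps(w)$, and define
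\[
G(v)=\langle\bb_\hhh(p\cdot v),a\rangle-4\lambda\Big[\psi(p\cdot v)+\big\langle\nabla^\hhh\psi(p\cdot v),w_\hhh-v_\hhh\big\rangle\Big].
\]
By \eqref{contact} we have $-4\psi=b_N$ and $-\langle\nabla^\hhh\psi,w_\hhh\rangle=\langle\bb_\hhh,\JJ w_\hhh\rangle$. Together with \eqref{frames}, this gives
\[
G(w)=\sum_{j=1}^Nb_j(p\cdot w)Z_j\rho_\eps(w),\qquad G(0)=\sum_{j=1}^Nb_j(p)Z^r_j\rho_\eps(w),
\]
so that $\mathscr D_\eps(p,w)=G(w)-G(0)$. Now apply $Z_i$, with $i\le2n$, in the variable $v$. Since $Z_i$ is left-invariant and $Z_iv_\hhh=e_i$, the two terms $\pm Z_i\psi(p\cdot v)$ arising from the square bracket cancel, and
\[
Z_iG(v)=-\big\langle\JJ Z_i\nabla^\hhh\psi(p\cdot v),a\big\rangle-4\lambda\big\langle Z_i\nabla^\hhh\psi(p\cdot v),w_\hhh-v_\hhh\big\rangle.
\]
If $v=\gamma(r)$, then $|w_\hhh-v_\hhh|\le\eps$, so \eqref{scaling} yields $|\nabla^\hhh G(v)|\le C\eps^{-Q-1}|\nabla^{2,\hhh}\psi(p\cdot v)|$. As $\gamma$ is horizontal,
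\[
G(w)-G(0)=\int_0^1\big\langle\nabla^\hhh G(\gamma(r)),\dot\gamma_\hhh(r)\big\rangle\,dr,
\]
and \eqref{kernelbound} follows from $|\dot\gamma_\hhh|\le\eps$.
\end{proof}

\begin{remark}
The number $G(v)$ is the derivative of $q\mapsto\rho_\eps(p^{-1}\cdot q)$, at $q=p\cdot w$, along the right-invariant field which agrees with $\bb$ at $p\cdot v$. Right-invariant fields thus play the role that constant fields have in $\rr^N$.
\end{remark}

The second estimate concerns the solution.

\begin{lemma}\label{lem_transl}
Let $\sigma\in(0,\bar\tau)$, $u\in L^\infty(0,\sigma;L^s_\loc)$ and $g\in L^1(0,\sigma;L^{s'}_\loc)$. For every compact $K\subseteq\hh^n$,
\[
\omega_g(\eps):=\sup_{v,w\in B_\eps}\int_0^\sigma\!\!\int_K|u(\tau,p\cdot w)-u(\tau,p)|\,|g(\tau,p\cdot v)|\,dp\,d\tau\xrightarrow[\eps\searrow0]{}0.
\]
\end{lemma}

\begin{proof}
Let $K'=K\cdot\overline{B_1}$ and $\eps\le1$. For $M>0$ we have $|g|\le M+g^M$, where $g^M=(|g|-M)^+$. By H\"older's inequality, the integral in the statement is at most
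\[
M\int_0^\sigma\!\!\int_K|u(\tau,p\cdot w)-u(\tau,p)|\,dp\,d\tau+2\|u\|_{L^\infty(0,\sigma;L^s(K'))}\int_0^\sigma\|g^M(\tau,\cdot)\|_{L^{s'}(K')}\,d\tau.
\]
For fixed $M$, the first term tends to $0$ as $w\to0$, by continuity of translations in $L^1_\loc$. The second does not depend on $v$ and $w$, and tends to $0$ as $M\to\infty$ by dominated convergence. Indeed, $\|g^M(\tau,\cdot)\|_{L^{s'}(K')}$ decreases to $0$ for a.e.~$\tau$, also when $s'=\infty$.
\end{proof}

\section{Renormalization of distributional solutions}\label{sec:ren}

\subsection{Distributional and renormalized solutions}
Let $\bb,\divv\bb\in L^1(0,\bar\tau;L^{s'}_\loc)$, let $u_0\in L^s_\loc(\hh^n)$ and let $c\in L^1_\loc([0,\bar\tau)\times\hh^n)$. We consider the Cauchy problem
\begin{equation}\label{T}\tag{$\mathscr T$}
\partial_\tau u-\langle\bb,\nabla u\rangle+cu=0\quad\text{in }(0,\bar\tau)\times\hh^n,\qquad u(0,\cdot)=u_0,
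\end{equation}
and we write $\mathscr L\varphi=-\partial_\tau\varphi+\langle\bb,\nabla\varphi\rangle+\varphi\divv\bb$.

\begin{definition}
Let $u\in L^\infty(0,\bar\tau;L^s_\loc)$ be such that $cu\in L^1_\loc([0,\bar\tau)\times\hh^n)$. Consider the identity
\begin{equation}\label{weak}
\int_0^{\bar\tau}\!\!\int_{\hh^n}\big[\beta(u)\mathscr L\varphi+cu\beta'(u)\varphi\big]\,dp\,d\tau=\int_{\hh^n}\beta(u_0)\varphi(0,\cdot)\,dp\qquad\text{for all }\varphi\in C_c^\infty([0,\bar\tau)\times\hh^n).
\end{equation}
We call $u$ a \emph{distributional solution} to \eqref{T} if \eqref{weak} holds for $\beta(r)=r$. We call it a \emph{renormalized solution} if \eqref{weak} holds for every $\beta\in C^1(\rr)$ with bounded derivative, and for every $\beta\in C^1(\rr)$ in case $u$ and $u_0$ are bounded.
\end{definition}

The local integrability of $cu$ is needed for \eqref{weak} to make sense. It is automatic if $s=\infty$, or if $c\in L^1(0,\bar\tau;L^{s'}_\loc)$ as in \cite[Definition 4.1]{ASVV}. The next statement is \cite[Theorem 4.6]{ASVV}, with the global integrability assumptions relaxed to local ones.

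\begin{theorem}\label{thm_main}
Let $s\in[1,\infty]$, $u_0\in L^s_\loc(\hh^n)$ and $c\in L^1_\loc([0,\bar\tau)\times\hh^n)$. Let $\bb$ be the time-dependent contact vector field generated by $\psi\in L^1(0,\bar\tau;W^{2,s'}_{\hhh,\loc})$. Then every distributional solution $u\in L^\infty(0,\bar\tau;L^s_\loc)$ to \eqref{T} is a renormalized solution.
\end{theorem}

In particular, taking $s=\infty$, the field $\bb$ has the renormalization property for bounded solutions. Well-posedness \cite[Theorem 4.7]{ASVV} follows in the usual way.

\begin{theorem}\label{thm_unique}
In the setting of Theorem~\ref{thm_main}, assume also that $u_0\in L^s(\hh^n)$, that $c$ and $\divv\bb$ belong to $L^1(0,\bar\tau;L^\infty(\hh^n))$, and that
\[
\frac{|\bb|}{1+d(p,0)}\in L^1(0,\bar\tau;L^1(\hh^n))+L^1(0,\bar\tau;L^\infty(\hh^n)).
\]
Then \eqref{T} has exactly one distributional solution in $L^\infty(0,\bar\tau;L^s(\hh^n))$.
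\end{theorem}

\subsection{Regularization}
In this subsection $\bb$ and $u$ are as in Theorem~\ref{thm_main}. Omitting the time variable, we define
\begin{equation}\label{defC}
\begin{split}
\mathscr K_\eps(p,w)&=\mathscr D_\eps(p,w)+\rho_\eps(w)\divv\bb(p\cdot w),\\
\mathscr C_\eps(p)&=\int_{B_\eps}\big[u(p)-u(p\cdot w)\big]\mathscr K_\eps(p,w)\,dw.
\end{split}
\end{equation}

\begin{proposition}\label{prop_reg}
For a.e.~$p$, the function $\tau\mapsto u_\eps(\tau,p)$ has a locally absolutely continuous representative on $[0,\bar\tau)$, with initial value $(u_0)_\eps(p)$ and derivative
\begin{equation}\label{regularized}
\partial_\tau u_\eps=\langle\bb,\nabla u_\eps\rangle-(cu)_\eps+\mathscr C_\eps.
\end{equation}
Moreover, $\mathscr C_\eps\to0$ in $L^1_\loc([0,\bar\tau)\times\hh^n)$ as $\eps\searrow0$.
\end{proposition}

\begin{proof}
\textbf{Step 1. The equation.} Fix $p$, and test \eqref{T} with $\varphi(\tau,q)=\eta(\tau)\rho_\eps(p^{-1}\cdot q)$, where $\eta\in C_c^\infty([0,\bar\tau))$ is arbitrary. We find that $u_\eps(\cdot,p)$ has a locally absolutely continuous representative with initial value $(u_0)_\eps(p)$, and, substituting $q=p\cdot w$, that
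\[
\partial_\tau u_\eps(p)=-(cu)_\eps(p)-\int_{B_\eps}u(p\cdot w)\bigg[\sum_{j=1}^Nb_j(p\cdot w)Z_j\rho_\eps(w)+\rho_\eps(w)\divv\bb(p\cdot w)\bigg]dw.
\]
Subtracting $\langle\bb,\nabla u_\eps\rangle$, computed by \eqref{derivative}, we obtain
\[
\partial_\tau u_\eps(p)-\langle\bb,\nabla u_\eps\rangle(p)+(cu)_\eps(p)=-\int_{B_\eps}u(p\cdot w)\mathscr K_\eps(p,w)\,dw.
\]
The square bracket above has integral zero by the definition of divergence, and so does each $Z_j^r\rho_\eps$. Therefore
\begin{equation}\label{zeromean}
\int_{B_\eps}\mathscr K_\eps(p,w)\,dw=0,
\end{equation}
and \eqref{regularized} follows.

\smallskip\noindent
\textbf{Step 2. The commutator.} Let $\sigma<\bar\tau$, let $K$ be compact, and set $g=|\nabla^{2,\hhh}\psi|$. Fix $w\in B_\eps$ and a curve $\gamma$ as in \eqref{curve}. By Lemma~\ref{lem_kernel}, \eqref{scaling} and \eqref{divbound},
\[
|\mathscr K_\eps(\tau,p,w)|\le C\eps^{-Q}\left(g(\tau,p\cdot w)+\int_0^1g(\tau,p\cdot\gamma(r))\,dr\right)\qquad\text{for a.e. }(\tau,p).
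\]
Since $w$ and $\gamma(r)$ lie in $B_\eps$, in the notation of Lemma~\ref{lem_transl} we have
\[
\int_0^\sigma\!\!\int_K|u(\tau,p)-u(\tau,p\cdot w)|\,|\mathscr K_\eps(\tau,p,w)|\,dp\,d\tau\le C\eps^{-Q}\omega_g(\eps).
\]
Integrating over $w\in B_\eps$ gives $\|\mathscr C_\eps\|_{L^1((0,\sigma)\times K)}\le C\omega_g(\eps)$, which tends to $0$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm_main} and Theorem~\ref{thm_unique}}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
We may assume that $\beta'$ is bounded: if $u$ and $u_0$ are bounded, we modify $\beta$ outside a large interval. Let $\varphi$ be a test function supported in $[0,\sigma)\times K$, with $\sigma<\bar\tau$ and $K$ compact. Multiply \eqref{regularized} by $\beta'(u_\eps)\varphi$ and integrate. The function $u_\eps$ is absolutely continuous in $\tau$ for a.e.~$p$ and smooth in $p$ for a.e.~$\tau$. Hence the classical chain rule and integration by parts, in $\tau$ and in $p$ separately, give
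\begin{multline*}
\int_0^\sigma\!\!\int_K\big[\beta(u_\eps)\mathscr L\varphi+(cu)_\eps\beta'(u_\eps)\varphi\big]\,dp\,d\tau\\
=\int_K\beta\big((u_0)_\eps\big)\varphi(0,\cdot)\,dp+\int_0^\sigma\!\!\int_K\mathscr C_\eps\beta'(u_\eps)\varphi\,dp\,d\tau.
\end{multline*}
Let $\eps\searrow0$ along a sequence for which $u_\eps\to u$ a.e. The last integral tends to $0$ by Proposition~\ref{prop_reg}. Since $\mathscr L\varphi\in L^1(0,\sigma;L^{s'}_\loc)$, Lemma~\ref{lem_transl} (with $v=0$) gives
\[
\int_0^\sigma\!\!\int_K|\beta(u_\eps)-\beta(u)|\,|\mathscr L\varphi|\,dp\,d\tau\le\|\beta'\|_{L^\infty}\,\omega_{\mathscr L\varphi}(\eps)\longrightarrow0.
\]
The two remaining terms converge because $(cu)_\eps\to cu$ and $(u_0)_\eps\to u_0$ in $L^1_\loc$, while $\beta'(u_\eps)\to\beta'(u)$ boundedly and a.e. In the limit we obtain \eqref{weak}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_unique}]
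Existence does not involve the contact structure. By \cite[Proposition II.1]{DL}, a distributional solution in $L^\infty(0,\bar\tau;L^s(\rr^N))$ exists whenever $u_0\in L^s(\rr^N)$, $\bb\in L^1(0,\bar\tau;L^{s'}_\loc)$ and $c,\divv\bb\in L^1(0,\bar\tau;L^\infty(\rr^N))$. The case $\bar\tau=\infty$ reduces to $\bar\tau=1$ by a change of the time variable.

For uniqueness we use a weighted form of the Gronwall argument of \cite{DL}. Let $u$ be a solution with $u_0=0$, and let $\beta(r)=r^2/(1+r^2)$, so that $0\le\beta\le1$ and $|r\beta'(r)|\le2\beta(r)$. The gauge $\|p\|=(|p_\hhh|^4+p_N^2)^{1/4}$ is comparable to $d(p,0)$, and by homogeneity its gradient $\nabla\|p\|$ is bounded on $\{\|p\|\ge1\}$. For $R\ge1$, the weight $\phi_R=\min\{1,(R/\|p\|)^{Q+1}\}$ is integrable, and the growth assumption gives
\[
|\langle\bb,\nabla\phi_R\rangle|\le g_1\mathbf 1_{\{\|p\|\ge R\}}+g_2\phi_R,
\]
with nonnegative $g_1\in L^1(0,\bar\tau;L^1)$ and $g_2\in L^1(0,\bar\tau;L^\infty)$ independent of $R$.

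By Theorem~\ref{thm_main} and approximation, \eqref{weak} holds for $\varphi=\eta(\tau)(\phi_R(p)-\theta)^+$, where $\eta\in C_c^\infty([0,\bar\tau))$ and $\theta>0$, since this function is Lipschitz and compactly supported. Letting $\theta\searrow0$, we see that the bounded function $m_R(\tau)=\int_{\hh^n}\beta(u(\tau,p))\phi_R(p)\,dp$ satisfies, for a.e.~$\tau$,
\[
m_R(\tau)\le\int_0^\tau\big(2\|c\|_{L^\infty}+\|\divv\bb\|_{L^\infty}+\|g_2\|_{L^\infty}\big)m_R\,d\tau'+\int_0^{\bar\tau}\!\!\int_{\{\|p\|\ge R\}}g_1\,dp\,d\tau'.
\]
By Gronwall's lemma, $\|m_R\|_{L^\infty}\to0$ as $R\to\infty$. Since $\phi_R\nearrow1$, we conclude that $u=0$.
\end{proof}

\section{Connection with the results in Carnot groups}\label{sec:carnot}

The Heisenberg structure entered the proof of Theorem~\ref{thm_main} only through \eqref{divbound} and Lemma~\ref{lem_kernel}. We now prove both in any Carnot group, and so obtain renormalization for the contact fields studied in \cite{SVV}. As in that paper, the adjoint representation relates the left-invariant and the right-invariant frames. However, we do not expand it, and we use neither higher-order regularity of $\bb$ nor iterated forms of the contact condition.

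Let $\mathbb G$ be a Carnot group, with stratified Lie algebra $\mathfrak g=V_1\oplus\dots\oplus V_\kappa$, adapted orthonormal basis $Z_1,\dots,Z_N$ and homogeneous dimension $Q$. Horizontal curves, balls, mollifications and solutions are defined as before. We regard a vector field $\bb=\sum_jb_jZ_j$ as a map $\mathbb G\to\mathfrak g$, and denote its $V_1$-component by $\bb_\hhh$. For $Z\in V_1$, the Lie bracket of the vector fields $Z$ and $\bb$ is $Z\bb+\ad_Z\bb$, and $\ad_Z\bb$ has no $V_1$-component. The contact condition, which asks these brackets to be horizontal, therefore reads
\begin{equation}\label{contactG}
Z\bb+\ad_Z\bb=Z\bb_\hhh\qquad\text{for every }Z\in V_1.
\end{equation}

\begin{theorem}
Let $s\in[1,\infty]$, and let $\bb$ be a time-dependent vector field on $\mathbb G$ such that $\bb$ and $\nabla^\hhh\bb_\hhh$ belong to $L^1(0,\bar\tau;L^{s'}_\loc)$. Assume that \eqref{contactG} holds in the sense of distributions for a.e.~$\tau$. Then $\divv\bb\in L^1(0,\bar\tau;L^{s'}_\loc)$, and every distributional solution $u\in L^\infty(0,\bar\tau;L^s_\loc)$ to \eqref{T} on $\mathbb G$ is renormalized.
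\end{theorem}

\begin{proof}
It suffices to prove \eqref{kernelbound} and \eqref{divbound} at a fixed time, with $\nabla^\hhh\bb_\hhh$ in place of $\nabla^{2,\hhh}\psi$. The mollification \eqref{leftmoll} preserves \eqref{contactG}, so for \eqref{kernelbound} we may again take $\bb$ smooth.

Fix $p\in\mathbb G$ and $w\in B_\eps$. For $\xi\in\mathfrak g$, let $\xi^r$ be the corresponding right-invariant field, and recall that $\xi f(w)=(\Ad_w\xi)^rf(w)$. Define
\[
G(v)=\big(\Ad_v\bb(p\cdot v)\big)^r\rho_\eps(w),
\]
so that $\mathscr D_\eps(p,w)=G(w)-G(0)$. Let $Z\in V_1$. The derivative of $v\mapsto\Ad_v$ along $Z$ is $\Ad_v\ad_Z$. Hence, by \eqref{contactG} and scaling,
\[
ZG(v)=(\Ad_v\xi)^r\rho_\eps(w)=\eps^{-Q-1}\big(\Ad_{\delta_{1/\eps}(v)}\xi\big)^r\rho\,\big(\delta_{1/\eps}(w)\big),\qquad\text{where }\xi=Z\bb_\hhh(p\cdot v)\in V_1.
\]
Thus $|\nabla^\hhh G(v)|\le C\eps^{-Q-1}|\nabla^\hhh\bb_\hhh(p\cdot v)|$ for $v\in B_\eps$, and integration along $\gamma$ gives \eqref{kernelbound}, at every $p$ when $\bb$ is smooth.

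For smooth $\bb$, the identity \eqref{zeromean} now shows that
\[
|(\divv\bb)_\eps(p)|\le\int_{B_\eps}|\mathscr D_\eps(p,w)|\,dw\le C\sup_{v\in B_\eps}|\nabla^\hhh\bb_\hhh(p\cdot v)|.
\]
Letting $\eps\searrow0$ we get $|\divv\bb|\le C|\nabla^\hhh\bb_\hhh|$. For general $\bb$, apply this bound to the differences $\bb^k-\bb^l$ of the mollifications \eqref{leftmoll}. It follows that $\divv\bb^k$ converges in $L^1_\loc$, so that $\divv\bb$ is a function and satisfies the same bound.
\end{proof}

\begin{thebibliography}{9}

\bibitem{A} L.~Ambrosio. Transport equation and Cauchy problem for $BV$ vector fields. \emph{Invent. Math.} 158 (2004), 227--260.

\bibitem{ASVV} L.~Ambrosio, G.~Somma, S.~Verzellesi and D.~Vittone. Renormalization of contact vector fields with horizontal Sobolev regularity in Heisenberg groups. Preprint, arXiv:2602.00804, 2026.

\bibitem{AT} L.~Ambrosio and D.~Trevisan. Well-posedness of Lagrangian flows and continuity equations in metric measure spaces. \emph{Anal. PDE} 7 (2014), 1179--1234.

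\bibitem{BLU} A.~Bonfiglioli, E.~Lanconelli and F.~Uguzzoni. \emph{Stratified Lie groups and potential theory for their sub-Laplacians}. Springer, Berlin, 2007.

\bibitem{CET} P.~Constantin, W.~E and E.~S.~Titi. Onsager's conjecture on the energy conservation for solutions of Euler's equation. \emph{Comm. Math. Phys.} 165 (1994), 207--209.

\bibitem{DL} R.~J.~DiPerna and P.-L.~Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{F} K.~O.~Friedrichs. The identity of weak and strong extensions of differential operators. \emph{Trans. Amer. Math. Soc.} 55 (1944), 132--151.

\bibitem{SVV} G.~Somma, S.~Verzellesi and D.~Vittone. Transport and flow for horizontal Sobolev contact velocities in Carnot groups. Preprint, arXiv:2609.08738, 2026.

\end{thebibliography}

\end{document}
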